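\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{tikz}
\usetikzlibrary{decorations.pathmorphing}
\usepackage{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numbered=no, name=Theorem]{theorem*}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{problem}
\declaretheorem[numberlike=theorem]{corollary}

\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hf}{\mathfrak{H}}

\title{A short proof that pathograph realization is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carter and Trotignon proved that no algorithm decides whether a pathograph with one rung has a realization avoiding a given finite set of induced subgraphs. Their proof starts from periodic Wang tilings and passes through two auxiliary kinds of pathograph. We give a single direct reduction from two-counter machines, in which each configuration of a run is one edge between two paths and the forbidden graphs express three local rules. Small changes to the construction recover their result that either half of the input may be fixed.
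\end{abstract}

\section{Introduction}

All graphs considered here are finite, with no loops or parallel edges. Carter and Trotignon~\cite{ct} introduced \textit{pathographs} as a common language for induced subgraphs, minors, Truemper configurations, and similar structures. Informally, a pathograph is a graph together with some placeholders for induced paths, called \textit{urpaths}. Its \textit{spokes} and \textit{rungs} record which vertices and which other paths each of these paths must be adjacent to, and filling in the paths produces a \textit{realization}. Section~\ref{sec:pathograph} has the definitions. Asking whether one structure forces another then leads to the following question.

\begin{problem}\label{prob:realization}
The input is a pathograph $\Hf$ and a finite set $\Fc$ of pathographs. Is some realization of $\Hf$ an $\Fc$-free graph?
\end{problem}

In Section~\ref{sec:undecidable} we give a new proof of the main theorem of~\cite{ct}:

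\begin{restatable}[Carter and Trotignon]{theorem}{undecidable}\label{thm:undecidable}
No algorithm solves Problem~\ref{prob:realization}, even on inputs where $\Hf$ has exactly one rung and every member of $\Fc$ is a graph.
\end{restatable}

The number of rungs cannot be lowered, since they also show that the problem is decidable when $\Hf$ has none.

The only earlier proof we know is the one in~\cite{ct}, whose use of tiles was inspired by work of Braunfeld~\cite{braunfeld}. It rests on the undecidability of periodic tiling~\cite{gk}, and stores a tiling in the edges between two paths. Each edge has to name a tile, so the construction is first made for directed pathographs with colored edges and vertices. A second reduction removes the directions and edge colors. A third removes the vertex colors, and requires a case analysis of the long induced paths in the resulting graph.

We keep three ideas from that proof: storing a computation between two paths, coloring the paths periodically, and using a large clique as a landmark. Two changes make the rest unnecessary.
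\begin{itemize}
    \item We simulate a two-counter machine. A pair of positions on the two paths describes a whole configuration, so an edge only has to say that this configuration is reached, and needs no label. Treating configurations as pairs in a relation, and instructions as implications, is an idea of Aanderaa and B\"orger from first-order logic; see~\cite[Chapter~2]{bgg}.
    \item We \textit{define} the color of a path vertex to be its number of neighbors in the landmark. Each vertex then has exactly one color automatically, and we can work with ordinary graphs throughout.
\end{itemize}
The only result we quote is Minsky's theorem that halting is undecidable for two-counter machines.

Carter and Trotignon also show that undecidability persists for one fixed $\Fc$, and for one fixed $\Hf$. In Section~\ref{sec:variants} we obtain both statements from our construction.

\section{Pathographs}
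\label{sec:pathograph}

We recall what we need from~\cite{ct}. A \textit{pathograph} $\Hf$ consists of a graph and three finite sets:
\begin{itemize}
    \item \textit{urpaths}, each having two distinct nonadjacent vertices as its \textit{endpoints};
    \item \textit{spokes}, each joining a vertex to an urpath;
    \item \textit{rungs}, each joining two distinct urpaths.
\end{itemize}
A graph is the same thing as a pathograph without urpaths.

To form a \textit{realization} of $\Hf$, keep its graph as an induced subgraph, and replace each urpath by an induced path between its endpoints. The internal vertices of this path are new, and there is at least one of them. The remaining adjacencies may be chosen freely, subject to two conditions:
\begin{itemize}
    \item A vertex $v$ of $\Hf$ that is not an endpoint of the urpath $u$ has a neighbor in the interior of the path replacing $u$ if and only if a spoke joins $v$ to $u$.
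    \item There is an edge between the interiors of two of the paths if and only if a rung joins their urpaths.
\end{itemize}
A graph is \textit{$\Fc$-free} if none of its induced subgraphs is isomorphic to a realization of a member of $\Fc$. When $\Fc$ consists of graphs, as it always will below, this is the usual notion of forbidding induced subgraphs.

\section{The realization problem with one rung}
\label{sec:undecidable}

We now turn to the proof of:

\undecidable*

A \textit{two-counter machine} has states $1,\dots,k$. A \textit{configuration} is a triple $(q,m,n)$, where $q$ is a state and $m,n$ are nonnegative integers. Each configuration has one \textit{successor} $(q',m',n')$. The state $q'$ and the increments $m'-m,\ n'-n\in\{-1,0,1\}$ are read from a finite table, and depend only on $q$ and on which of $m,n$ are zero. The \textit{run} from a configuration is the infinite sequence that starts there and repeatedly passes to the successor. It \textit{halts} if it reaches a designated state, in which every configuration is its own successor. By adding states, including a new initial state, we may assume that $k\ge 3$ and that no successor has state $1$.

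\begin{theorem*}[Minsky]
Neither of the following can be decided by an algorithm.
\begin{enumerate}
    \item Given a two-counter machine, does its run from $(1,0,0)$ halt?
    \item For a certain fixed two-counter machine, given $\ell\ge 1$, does its run from $(1,\ell,0)$ halt?
\end{enumerate}
\end{theorem*}

See~\cite{minsky61} or~\cite[Section~14.1]{minsky67}. The second item is needed only in Section~\ref{sec:variants}. Call a run \textit{bounded} if it visits finitely many configurations.

\begin{corollary}\label{cor:bounded}
Both questions remain undecidable if we ask instead whether the run is bounded.
\end{corollary}
\begin{proof}
An unbounded run does not halt. A bounded run can be followed until a configuration repeats, and by then we know whether it halts. So a test for boundedness would give a test for halting.
\end{proof}

Given a machine with $k$ states, we identify the configuration $(q,m,n)$ with the \textit{point} $(km+q,\,kn+q)$. The points are thus the pairs $(i,j)$ of positive integers with $i\equiv j\pmod k$. Let $c(1),c(2),\dots$ be the sequence
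\[ 1,\dots,k,\quad k+1,\dots,2k,\quad k+1,\dots,2k,\quad \dots. \]
Each term determines the next, and $c(i)\equiv i\pmod k$. Also, $c(km+q)$ tells us both $q$ and whether $m=0$. Hence the successor of a point $(i,j)$ is
\[ (i,j)+\delta\big(c(i),c(j)\big), \]
where $\delta$ is computable from the table, and is defined exactly on the pairs in $\{1,\dots,2k\}^2$ whose entries are congruent modulo $k$. Both coordinates of $\delta$ are less than $2k$ in absolute value.

\subsection{The forbidden graphs}

A \textit{frame} in a graph is a pair $(A,B)$ of disjoint cliques with $|A|=2k+5$ and $|B|=2k+6$. Relative to a frame, the vertices outside $A\cup B$ are \textit{outer}, and the \textit{color} of an outer vertex is its number of neighbors in $A\cup B$. An outer vertex is an \textit{$A$-vertex} if it has a neighbor in $A$, and a \textit{$B$-vertex} if it has a neighbor in $B$. A path is \textit{one-sided} if it consists entirely of $A$-vertices or entirely of $B$-vertices. If $v_0\cdots v_d$, with $d\ge0$, is a one-sided path along which the color increases by $1$ modulo $k$ at each step, we say that $v_d$ is \textit{$d$ steps after} $v_0$, and that $v_0$ is \textit{$-d$ steps after} $v_d$.

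We would like frames to obey three rules.
\begin{enumerate}[label=(R\arabic*)]
    \item Every outer vertex has a neighbor in $A\cup B$.
    \item The colors on any one-sided path with three vertices, read in one of the two directions, are three consecutive terms of $c$.
    \item Suppose an $A$-vertex $x$ of color $\alpha$ is adjacent to a $B$-vertex $y$ of color $\beta$, and $\delta(\alpha,\beta)$ is defined and equals $(d,e)$. If $x'$ is $d$ steps after $x$ and $y'$ is $e$ steps after $y$, then $x'$ is adjacent to $y'$.
\end{enumerate}
Let $\Fc$ be the set of graphs on at most $8k+11$ vertices, up to isomorphism, in which some frame breaks a rule. This set is finite, and can be computed from the machine by exhaustive search.

\begin{lemma}\label{lem:rules}
A graph $G$ is $\Fc$-free if and only if all of its frames obey the rules.
\end{lemma}
\begin{proof}
A violation of a rule is witnessed by the $4k+11$ vertices of the frame and at most $4k$ outer vertices; in (R3) these form two paths with at most $2k$ vertices each. Whether given vertices witness a violation depends only on the subgraph they induce. So $G$ has a violation if and only if one of its induced subgraphs on at most $8k+11$ vertices does.
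\end{proof}

\subsection{The pathograph}

To build $\Hf$, take disjoint cliques $A=\{a_1,\dots,a_{2k+5}\}$ and $B=\{b_1,\dots,b_{2k+6}\}$ with no edges between them. Attach to $A$:
\begin{itemize}
    \item a vertex $x_1$ adjacent to $a_1$;
    \item a path $s_1\cdots s_{2k}$, called a \textit{buffer}, with each $s_i$ adjacent to $a_1,\dots,a_{c(k+i)}$;
    \item an urpath $u_X$ from $x_1$ to $s_1$, joined by a spoke to each of $a_1,\dots,a_{2k}$.
\end{itemize}
In the same way, attach to $B$ a vertex $y_1$, a buffer $t_1\cdots t_{2k}$, and an urpath $u_Y$. Finally, add the edge $x_1y_1$ and a rung between $u_X$ and $u_Y$. The result is drawn in Figure~\ref{fig:H}.

\begin{figure}[htbp]
    \centering
    \begin{tikzpicture}[
        dot/.style={circle, fill, inner sep=1.4pt},
        ur/.style={decorate, decoration={snake, amplitude=1.5pt, segment length=10pt}}]
    \draw[rounded corners] (-0.4,2.2) rectangle (7.4,2.8);
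    \draw[rounded corners] (-0.4,-1.4) rectangle (7.4,-0.8);
    \node at (3.5,2.5) {$A$};
    \node at (3.5,-1.1) {$B$};
    \node[dot, label=left:{$x_1$}] (x) at (0,1.4) {};
    \node[dot, label=below:{$s_1$}] (s1) at (4,1.4) {};
    \node[dot, label=below:{$s_2$}] (s2) at (5,1.4) {};
    \node[dot, label=below:{$s_{2k}$}] (s3) at (7,1.4) {};
    \node[dot, label=left:{$y_1$}] (y) at (0,0) {};
    \node[dot, label=above:{$t_1$}] (t1) at (4,0) {};
    \node[dot, label=above:{$t_2$}] (t2) at (5,0) {};
    \node[dot, label=above:{$t_{2k}$}] (t3) at (7,0) {};
    \draw[ur] (x) -- (s1);
    \draw[ur] (y) -- (t1);
    \node at (1,1.7) {$u_X$};
    \node at (1,-0.35) {$u_Y$};
    \draw (x) -- (y);
    \draw (s1) -- (s2);
    \draw (t1) -- (t2);
    \draw[dotted, thick] (s2) -- (s3);
    \draw[dotted, thick] (t2) -- (t3);
    \foreach \p in {0,4,5,7} {
        \draw (\p,1.4) -- (\p,2.2);
        \draw (\p,0) -- (\p,-0.8);
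    }
    \draw[-|] (2,2.2) -- (2,1.6);
    \draw[-|] (2,-0.8) -- (2,-0.2);
    \draw[|-|] (2,0.2) -- (2,1.2);
    \end{tikzpicture}
    \caption{The pathograph $\Hf$. The wavy lines are the urpaths and the bar between them is the rung. Each line to a clique stands for one or more edges or spokes.}
    \label{fig:H}
\end{figure}

In any realization of $\Hf$, the vertices outside $A\cup B$ form two induced paths $X=x_1\cdots x_r$ and $Y=y_1\cdots y_{r'}$, each ending with its buffer. The neighbors of $X$ in $A\cup B$ are among $a_1,\dots,a_{2k}$, and those of $Y$ are among $b_1,\dots,b_{2k}$. No buffer vertex has a neighbor on the other path. Colors will refer to the frame $(A,B)$, so $x_1$ and $y_1$ have color $1$.

\begin{lemma}\label{lem:free}
A realization $G$ of $\Hf$ is $\Fc$-free if and only if both of the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
    \item Every vertex $x_i$ and every vertex $y_i$ has color $c(i)$.
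    \item If a point $(i,j)$ has successor $(i',j')$, with $i,i'\le r$ and $j,j'\le r'$, and $x_iy_j$ is an edge, then so is $x_{i'}y_{j'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A clique meeting $X\cup Y$ has at most two vertices in $X$, two in $Y$, and $2k$ in $A\cup B$. So every clique of size at least $2k+5$ lies in $A$ or in $B$, and $(A,B)$ is the only frame of $G$. By Lemma~\ref{lem:rules}, it suffices to show that this frame obeys the rules exactly when (a) and (b) hold.

Since (a) implies (R1), we may assume (R1) in both directions. Then the $A$-vertices are the vertices of $X$ and the $B$-vertices are those of $Y$, so the one-sided paths are the subpaths of $X$ and of $Y$. In particular, (a) implies (R2).

Conversely, assume (R2). The color $1$ occurs only at the start of $c$, so $x_1,x_2,x_3$ have colors $c(1),c(2),c(3)$. Suppose $x_i,x_{i+1}$ have colors $c(i),c(i+1)$, where $i+2\le r$. As $1\not\equiv-1\pmod k$, rule (R2) must hold for $x_ix_{i+1}x_{i+2}$ read in this order. Each term of $c$ determines the next, so $x_{i+2}$ has color $c(i+2)$. The same induction applies to $Y$, which proves (a).

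Finally, under (a), the only vertex that is $d$ steps after $x_i$ is $x_{i+d}$, and there is none if this index is out of range. The same holds in $Y$. Thus (R3) says exactly (b).
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Both $\Hf$ and $\Fc$ are computable from the machine, $\Hf$ has one rung, and $\Fc$ consists of graphs. By Corollary~\ref{cor:bounded}, it is enough to show that $\Hf$ has an $\Fc$-free realization if and only if the run from $(1,0,0)$, that is, from the point $(1,1)$, is bounded.

($\Rightarrow$) Take an $\Fc$-free realization. We show by induction that for each point $(i,j)$ of the run, the vertices $x_i$ and $y_j$ exist and are adjacent. This holds for $(1,1)$. Suppose it holds for $(i,j)$, and let $(i',j')$ be the successor. Being adjacent, $x_i$ and $y_j$ are not in the buffers, so $i\le r-2k$ and $j\le r'-2k$. A step changes each coordinate by less than $2k$, so $x_{i'}$ and $y_{j'}$ exist, and they are adjacent by Lemma~\ref{lem:free}(b). Since the graph is finite, the run is bounded.

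($\Leftarrow$) Choose a multiple $N\ge 2k$ of $k$ such that no coordinate in the run exceeds $N$. Replace the urpaths by paths with internal vertices $x_2,\dots,x_N$ and $y_2,\dots,y_N$. For $2\le i\le N$, join $x_i$ to $a_1,\dots,a_{c(i)}$ and $y_i$ to $b_1,\dots,b_{c(i)}$. Let $x_iy_j$ be an edge exactly when $(i,j)$ is a point of the run.

The vertices $x_{2k}$ and $y_{2k}$ supply the edges required by the spokes. Every point of the run after the first has a state other than $1$, so both of its coordinates lie in $\{2,\dots,N\}$. Hence all edges between $X$ and $Y$ other than $x_1y_1$ join new vertices, and there is at least one such edge, as the rung requires. We have therefore built a realization of $\Hf$. It satisfies (a) by construction, including on the buffers, because $c(N+i)=c(k+i)$ for $i\ge1$. It satisfies (b) because the run contains the successor of each of its points. By Lemma~\ref{lem:free}, it is $\Fc$-free.
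\end{proof}

\subsection{Related problems}
\label{sec:variants}

The following refinement is also from~\cite{ct}, where it is proved using tile simulations of specially designed Turing machines. For us it is only a matter of moving the first edge of the run.

\begin{theorem}[Carter and Trotignon]\label{thm:restricted}
Theorem~\ref{thm:undecidable} remains true when $\Fc$ is a suitable fixed set and only $\Hf$ varies. It also remains true when $\Hf$ is a suitable fixed pathograph and only $\Fc$ varies.
\end{theorem}
\begin{proof}
Construct $\Hf$ and $\Fc$ for the fixed machine in Minsky's theorem. Given $\ell\ge 1$, put $p=k\ell+1$. By Corollary~\ref{cor:bounded}, it is undecidable whether the run from the point $(p,1)$ is bounded.

The description of realizations given before Lemma~\ref{lem:free} will hold for the modified pathographs below, and so will the lemma. The induction in ($\Rightarrow$) then shows that the run from $(p,1)$ is bounded whenever an $\Fc$-free realization has the edge $x_py_1$. Call an edge $x_iy_j$ \textit{idle} if $i\not\equiv j\pmod k$. Such a pair $(i,j)$ is not a point, so adding idle edges preserves (a) and (b).

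\medskip
\textit{Fixed $\Fc$.} Form $\Hf_\ell$ from $\Hf$ as follows. Extend $x_1$ to a path $x_1\cdots x_p$, with $x_i$ adjacent to $a_1,\dots,a_{c(i)}$, and let $u_X$ start at $x_p$ instead of $x_1$. Replace the edge $x_1y_1$ by $x_py_1$, and join each of $x_1,\dots,x_p$ to $u_Y$ by a spoke.

Every realization of $\Hf_\ell$ has the edge $x_py_1$, so if one of them is $\Fc$-free, the run is bounded. Conversely, if the run is bounded, build a graph from it as in ($\Leftarrow$), with $N>p$, and add all idle edges $x_iy_j$ with $i\le N$ and $2\le j\le N$. These edges account for the new spokes and the rung, while $x_N$ and $y_N$ account for the old spokes. The only neighbor of $y_1$ in $X$ is $x_p$. So this graph is an $\Fc$-free realization of $\Hf_\ell$.

\medskip
\textit{Fixed $\Hf$.} Form $\Hf'$ from $\Hf$ by replacing the edge $x_1y_1$ with a spoke from $y_1$ to $u_X$. This pathograph does not depend on $\ell$. Let $I=\{k,2k,\dots,k\ell\}\cup\{p\}$, and add one rule:
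\begin{enumerate}[label=(R\arabic*), start=4]
    \item If an $A$-vertex $x$ and a $B$-vertex $y$ both have color $1$, and $x'$ is $i-1$ steps after $x$ for some $i\in I$, then $x'$ is adjacent to $y$.
\end{enumerate}
A violation involves at most $p+1$ outer vertices. As in Lemma~\ref{lem:rules}, we can therefore compute a finite set of graphs $\Fc_\ell\supseteq\Fc$ that enforces all four rules. Under (a), the new rule says that $x_iy_1$ is an edge for every $i\in I$ with $i\le r$.

In an $\Fc_\ell$-free realization of $\Hf'$, the last vertex $x_r$ has color $2k$, so $k$ divides $r$. It is not adjacent to $y_1$, so $r\notin I$, and hence $r>k\ell$. Thus $x_p$ exists and is adjacent to $y_1$, and the run is bounded. Conversely, if the run is bounded, build a graph from it as in ($\Leftarrow$), and add the idle edges $x_ky_1,x_{2k}y_1,\dots,x_{k\ell}y_1$. The edge $x_py_1$ accounts for the new spoke, and $x_1$ has no neighbor in $Y$. The result is an $\Fc_\ell$-free realization of $\Hf'$.
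\end{proof}

\end{document}
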